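\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Pic}{\mathrm{Pic}}

\begin{document}

\title{A direct computation of Zhang's invariants in genus 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R. de Jong determined S.-W. Zhang's invariants $\varphi$ and $\lambda$ of a
curve of genus~$2$, at archimedean and non-archimedean places. We give a short
proof of his formulas, by evaluating Green's functions at the six Weierstrass
points in the first case, and at the two points of the canonical divisor of the
reduction graph in the second.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field or a function field in one variable, and let $X$ be a
smooth, projective, geometrically connected curve of genus~$2$ over $k$ with
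semistable reduction. Zhang \cite{zh} attaches to each place $v$ of $k$ a real
number $\varphi(X_v)$. These numbers relate the admissible self-intersection of
the dualizing sheaf to the height of the canonical Gross--Schoen cycle:
\[ (\omega,\omega)_a = \frac{2}{5} \Big( \langle \Delta_\xi,\Delta_\xi \rangle
+ \sum_v \varphi(X_v) \log Nv \Big) \, , \]
the $\log Nv$ being the weights in the product formula. He also introduces:
\begin{equation} \label{deflambda}
\lambda(X_v) = \frac{1}{30}\, \varphi(X_v)
+ \frac{1}{12} \big( \varepsilon(X_v) + \delta(X_v) \big) \, ,
\end{equation}
which plays a similar role for the Faltings height. In genus~$2$ the terms are
the following.
\begin{itemize}
\item At a non-archimedean place, $\delta=\delta_0+\delta_1$, where $\delta_0$
and $\delta_1$ count the non-separating and the separating nodes in the geometric
special fiber of the minimal regular model. Let $\Gamma$ be the reduction graph,
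with canonical divisor $K$, admissible measure $\mu$ and Green's function $g$.
Then:
\begin{equation} \label{defgraph}
\varepsilon = \int_\Gamma g(x,x)(2\mu+\delta_K) \, , \qquad
4\varphi = -\delta + \int_\Gamma g(x,x)(22\mu-\delta_K) \, .
\end{equation}
\item At an archimedean place, $\varepsilon=0$ and
$\delta=\delta_F-8\log(2\pi)$, where $\delta_F$ is the Faltings delta-invariant.
Let $G$ be the Arakelov--Green's function, and let $h_\Delta$ be the curvature
form of the metric that it defines on the line bundle of the diagonal. As in
\cite{dj}, we use $\varphi$ in its integral form \cite[Proposition 2.5.3]{zh}:
\begin{equation} \label{defphi}
\varphi = \int_{X(\bar{k}_v)^2} \log G \; h_\Delta^2 \, .
\end{equation}
\end{itemize}

De Jong \cite{dj} computed $\varphi$ and $\lambda$ at all places, and found that
$10\lambda$ is the local contribution of the discriminant modular form of
weight~$10$. His results are Theorems \ref{nonarch} and \ref{arch} below. The
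aim of this note is to prove them directly.

For graphs, the proof in \cite{dj} combines a formula of Faber \cite{fab} with
computations of the Green's function for each fiber type, as carried out by
Moriwaki \cite{mo}. Cinkir \cite{ci} treats graphs of any genus by means of the
tau constant. Here we only observe that $g(K,\cdot)$ has the same value at all
vertices of the stable graph, and integrate one parabola.

For Riemann surfaces, the proof in \cite{dj} reaches the discriminant by
eliminating $\delta_F$ between two earlier theorems, due to Bost \cite{bo} and
to de Jong \cite{djdelta}. The later proofs for hyperelliptic surfaces either
compute second variations on moduli space \cite{djvar}, or again pass through
the theorem of \cite{djdelta}, as Wilms does in \cite{wi1,wi2}. Our proof takes
place on a single surface. The formula for $\varphi$ is obtained without
$\delta_F$ and without any identity between theta constants. For $\lambda$ we add
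only the definition of $\delta_F$ and Rosenhain's derivative formula of 1851.

The intermediate identities, collected in Lemma \ref{key} and proved in full
there, are not new. Part (a) is due to Bost, Mestre and Moret-Bailly
\cite[A.1]{bmm}. Part (b), and the device of averaging (a) in two ways, are due to
Wilms \cite[Sections 3 and 4]{wi1}, whose argument is the closest to ours. Part
(c), averaged over the Weierstrass points, is the genus~$2$ case of de Jong's
\cite[Theorem B]{djspec}, which is proved there by second variation and
degeneration. The shortcut is to see that (c) follows from Wilms's averages by
letting a point tend to a Weierstrass point, and that (a)--(c) give the
discriminant by mere counting. A similar limit is used for elliptic curves in
\cite[Proposition 2.1]{djspec}.

\section{The non-archimedean case}

In this section $X$ is a curve of genus~$2$ as above over a complete discretely
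valued field, of arbitrary residue characteristic. We label the fiber types as
in \cite{dj}; their graphs are recalled in the proof. Put
$\rho = abc/(ab+bc+ca)$ for type $VII(a,b,c)$, and $\rho=0$ for all other types.

\begin{thm}[de Jong] \label{nonarch}
We have:
\[ \varepsilon(X) = \frac{\delta_0+\rho}{6}+\delta_1 \, , \qquad
\varphi(X) = \frac{\delta_0-5\rho}{12}+\delta_1 \, , \qquad
10\lambda(X) = \delta_0+2\delta_1 \, . \]
Type by type, this reads:
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|cccc|}
\hline
Type & $\delta_0$ & $\delta_1$ & $\varepsilon$ & $\varphi$ \\
\hline
$I$ & $0$ & $0$ & $0$ & $0$ \\
$II(a)$ & $0$ & $a$ & $a$ & $a$ \\
$III(a)$ & $a$ & $0$ & $\frac16 a$ & $\frac1{12}a$ \\
$IV(a,b)$ & $b$ & $a$ & $a+\frac16 b$ & $a+\frac1{12}b$ \\
$V(a,b)$ & $a+b$ & $0$ & $\frac16(a+b)$ & $\frac1{12}(a+b)$ \\
$VI(a,b,c)$ & $b+c$ & $a$ & $a+\frac16(b+c)$ & $a+\frac1{12}(b+c)$ \\
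$VII(a,b,c)$ & $a+b+c$ & $0$ & $\frac16(a+b+c+\rho)$ &
$\frac1{12}(a+b+c-5\rho)$ \\
\hline
\end{tabular}
\end{center}
\end{thm}

We recall the definitions from \cite[Section 3]{zhadm}. Each node contributes an
edge of length~$1$ to $\Gamma$. If $n_v$ is the geometric genus of the component
belonging to a vertex $v$, then $K=\sum_v (2n_v-2+\mathrm{val}(v))\,v$. This
divisor is effective of degree~$2$. For an edge $e$ of length $\ell_e$, let
$R_e\in[0,\infty]$ be the effective resistance between its endpoints once its
interior is removed, and put $k_e=\ell_e/(\ell_e+R_e)$. The admissible measure is
the probability measure:
\[ \mu = \frac12 \sum_v n_v\delta_v + \sum_e \frac{k_e}{2\ell_e}\,dt \, , \]
where $dt$ is length measure on $e$. This expression is unchanged by subdivision
of edges. The Green's function is continuous and symmetric, and is determined by
$\Delta_y g(x,y)=\delta_x-\mu$ and $\int g(x,y)\mu(y)=0$, where the Laplacian
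$\Delta$ is $-d^2/dt^2$ inside edges. The effective resistance between two points
is $r(x,y)=g(x,x)-2g(x,y)+g(y,y)$. Admissibility means that there is a constant
$C$ with:
\begin{equation} \label{adm}
g(K,x)+g(x,x)=C \qquad \text{for all } x\in\Gamma \, .
\end{equation}

\begin{proof}[Proof of Theorem \ref{nonarch}]
Write $K=p+q$, where possibly $p=q$. Any other vertex has $n_v=0$ and
valence~$2$; we erase these, so that $p$ and $q$ are the only vertices. Taking
$x=p$ and $x=q$ in \eqref{adm} shows that $g(p,p)=g(q,q)$. Call this number
$\alpha$, and put $\beta=g(p,q)$. Then $C=2\alpha+\beta$, the resistance
$r=r(p,q)$ equals $2(\alpha-\beta)$, and $g(K,\cdot)$ takes the value
$A=\alpha+\beta$ at both $p$ and $q$. Integration of \eqref{adm} gives
$\int g(x,x)\mu=C$. Hence \eqref{defgraph} becomes:
\begin{equation} \label{Ar}
\varepsilon = 2C+2\alpha = 4A+r \, , \qquad
4\varphi+\delta = 22C-2\alpha = 32A+5r \, .
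\end{equation}
On an edge $e$ the function $g(K,\cdot)$ has second derivative $k_e/\ell_e$ and
value $A$ at both ends, so it equals $A-k_e\,t(\ell_e-t)/(2\ell_e)$. Its integral
against $\mu$ is zero. Since $\int_0^\ell t(\ell-t)\,dt=\ell^3/6$, this says that:
\[ 24A=\sum_e k_e^2\,\ell_e \, . \]

If $p=q$, all edges are loops. There are zero, one or two of them, giving types
$I$, $III(a)$ and $V(a,b)$. If $p\neq q$, both vertices have valence $1$ or $3$,
so they are joined by one or three edges. With one joining edge we have a bridge
of length $a$ and zero, one or two loops, giving types $II(a)$, $IV(a,b)$ and
$VI(a,b,c)$. As $k_e=1$ for a loop and $k_e=0$ for a bridge, all six of these
types have $24A=\delta_0$ and $r=\delta_1$.

With three joining edges, of lengths $a,b,c$, we have type $VII(a,b,c)$. The law
of parallel resistors gives $1/r=\sum_e 1/\ell_e=1/\rho$ and $k_e=1-r/\ell_e$.
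Therefore $24A=\delta_0-6r+r^2\sum_e 1/\ell_e=\delta_0-5\rho$.

Thus $24A=\delta_0-5\rho$ and $r=\delta_1+\rho$ in every case. Substitution in
\eqref{Ar} gives $\varepsilon$ and $\varphi$, and then \eqref{deflambda} gives
$\lambda$.
\end{proof}

\section{The archimedean case}

Now $X$ is a compact connected Riemann surface of genus~$2$, with canonical class
$K$. Let $\Theta\subset\Pic^1(X)$ be the divisor of effective classes. Let
$\|\theta\|$ be the norm of the canonical section of $\mathcal{O}(\Theta)$ in
Faltings's metric (see \eqref{theta} below), and let $\nu$ be the curvature form
of that metric. Then $\nu^2/2$ is the translation-invariant probability measure
on $\Pic^1(X)$. Write $\mathbf{P}$ for the set of the ten classes
$P\notin\Theta$ with $2P=K$. Following Bost \cite{bo}, put:
\[ \|\Delta_2\|(X)=2^{-12}\prod_{P\in\mathbf{P}}\|\theta\|^2(P) \, , \qquad
\log\|H\|(X)=\frac12\int_{\Pic^1(X)}\log\|\theta\|\;\nu^2 \, . \]

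\begin{thm}[de Jong] \label{arch}
We have:
\begin{align*}
\varphi(X) &= -\frac12\log\|\Delta_2\|(X)+10\log\|H\|(X) \, , \\
10\lambda(X) &= -20\log(2\pi)-\log\|\Delta_2\|(X) \, .
\end{align*}
\end{thm}

We recall the standard properties of $g=\log G$ and $\|\theta\|$ from
\cite{ar,fal}. Let $\omega_1,\omega_2$ be holomorphic differentials, orthonormal
for $\frac{i}{2}\int_X\omega\wedge\bar\eta$, and put
$\mu=\frac{i}{4}\sum_k\omega_k\wedge\bar\omega_k$. The function $g$ is symmetric
and satisfies $\int_X g(x,y)\mu(y)=0$. For a local coordinate $t$ the difference
$g(x,y)-\log|t(x)-t(y)|$ is smooth. Off the diagonal we have
$\partial\bar\partial g=\pi i\,h_\Delta$, where:
\begin{equation} \label{h}
h_\Delta=\mu(x)+\mu(y)-\frac{i}{2}\sum_{k=1}^2
\big(\omega_k(x)\wedge\bar\omega_k(y)+\omega_k(y)\wedge\bar\omega_k(x)\big) \, .
\end{equation}
Off $\Theta$ we have $\partial\bar\partial\log\|\theta\|=\pi i\,\nu$, and $\nu$
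pulls back to $2\mu$ under every translate of the natural map $X\to\Pic^1(X)$.

Let $x\mapsto x'$ be the hyperelliptic involution, so that $x+x'$ has class $K$.
It acts by $-1$ on holomorphic differentials. In particular it preserves $\mu$,
and hence $g(x',y')=g(x,y)$. Its fixed points are the Weierstrass points
$w_1,\ldots,w_6$. We write $g_{ij}=g(w_i,w_j)$, and drop $X$ from the notation
for the invariants.

\begin{lem} \label{key}
There is a real number $\kappa$ such that:
\begin{itemize}
\item[(a)] $\log\|\theta\|(x+y-z)=g(x,y')+g(x,z)+g(y,z)+\kappa$ for all
$x,y,z\in X$, the value $-\infty$ being allowed;
\item[(b)] $\log\|H\|=\kappa+\varphi/4$.
\end{itemize}
Moreover:
\begin{itemize}
\item[(c)] $\sum_{j\neq i}g_{ij}=\log 2+\varphi/4$ for each $i$.
\end{itemize}
\end{lem}

\begin{proof}
(a) If $y\neq x'$ then $h^0(x+y)=1$, so the class $x+y+z-K=x+y-z'$ is effective
exactly when $z=x'$ or $z=y'$. Hence the symmetric function:
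\[ E(x,y,z)=\log\|\theta\|(x+y+z-K)-g(x,y')-g(y,z')-g(z,x') \]
is smooth on the connected open set $U\subset X^3$ where $y\neq x'$, $z\neq y'$
and $x\neq z'$. Fix $x$ and $y$ with $y\neq x,x'$. As $z$ varies,
$\theta(x+y+z-K)$ is a section of a line bundle of degree $\int_X 2\mu=2$, so its
two zeros $x',y'$ are simple. Thus $E(x,y,\cdot)$ is bounded. It is also harmonic,
because $2\mu-\mu-\mu=0$, and so it is constant. By continuity and symmetry,
$dE=0$ on $U$, so $E$ is a constant $\kappa$. Replacing $z$ by $z'$ gives (a) when
$(x,y,z')\in U$. For the other triples both sides of (a) are $-\infty$.

(b) Write locally $\omega_k=f_k\,dt$ and $f=(f_1,f_2)$. Let $m$ be the measure on
$X^2$ whose density in local coordinates is:
\[ \tfrac12\,|f_1(x)f_2(y)-f_2(x)f_1(y)|^2
=\tfrac12\,|f(x)|^2|f(y)|^2-\tfrac12\,|\langle f(x),f(y)\rangle|^2 \, . \]
It is invariant under $(x,y)\mapsto(x,y')$. By orthonormality both of its
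marginals are $\mu$; in particular it has mass~$1$. The density of $\mu(x)\mu(y)$
is $\frac14|f(x)|^2|f(y)|^2$, and by \eqref{h} that of $h_\Delta^2$ is
$\frac12|f(x)|^2|f(y)|^2-2|\langle f(x),f(y)\rangle|^2$. So
$4m=h_\Delta^2+6\mu(x)\mu(y)$, and \eqref{defphi} gives:
\begin{equation} \label{mean}
\int_{X^2}g(x,y')\,m=\int_{X^2}g(x,y)\,m=\varphi/4 \, .
\end{equation}

Let $F(x,y)=ax+by+D$, with $a,b$ non-zero integers and $D$ a class of degree
$1-a-b$. The invariant $1$-form on $\Pic^1(X)$ corresponding to $\omega_k$ pulls
back under $F$ to $a\omega_k(x)+b\omega_k(y)$. The wedge product of these two
forms is $ab\,(\omega_1(x)\wedge\omega_2(y)-\omega_2(x)\wedge\omega_1(y))$, so
$F^*\nu^2$ is a positive constant multiple of $m$. It follows that $F$ is
generically finite and that $F_*m$ is a constant multiple of $\nu^2$. Comparison
of masses gives $F_*m=\nu^2/2$, whence:
\[ \int_{X^2}\log\|\theta\|(ax+by+D)\,m=\log\|H\| \, . \]
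Now integrate (a) against $m$, keeping $z$ fixed. The terms $g(x,z)$ and $g(y,z)$
contribute zero, and \eqref{mean} yields (b).

(c) By (a) we have $\log\|\theta\|(2x-y)=g(x,x')+2g(x,y)+\kappa$. Integration
against $m$ gives $\log\|H\|=\int_X g(x,x')\mu(x)+\varphi/2+\kappa$. In view of
(b), this means:
\[ \int_X g(x,x')\,\mu(x)=-\varphi/4 \, . \]
Consider the function $u(x)=g(x,x')-\sum_{j=1}^6 g(x,w_j)$. By \eqref{h}, the
pullback of $h_\Delta$ along $x\mapsto(x,x')$ is $2\mu+4\mu=6\mu$, so $u$ is
harmonic away from the $w_j$. Around $w_i$ choose a coordinate $t$ with
$t(x')=-t(x)$. Then $|t(x)-t(x')|=2\,|t(x)-t(w_i)|$, and therefore:
\[ \lim_{x\to w_i}u(x)=\log 2-\sum_{j\neq i}g_{ij} \, . \]
So $u$ is bounded, hence constant. Its value is $\int_X u\,\mu=-\varphi/4$, which
proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{arch}]
Put $s=\log 2+\varphi/4$. For distinct $i,j,k$ the class
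$w_i+w_j-w_k=w_i+w_j+w_k-K$ lies in $\mathbf{P}$, and each element of
$\mathbf{P}$ comes from exactly two of the twenty triples $\{i,j,k\}$, which are
complementary \cite[Chapter IIIa, \S6]{mu}. By (a):
\begin{equation} \label{even}
\log\|\theta\|(w_i+w_j-w_k)=g_{ij}+g_{ik}+g_{jk}+\kappa \, .
\end{equation}
Sum this over all triples. Each pair lies in four triples, and
$\sum_{i<j}g_{ij}=3s$ by (c). We get:
\begin{equation} \label{disc}
\log\|\Delta_2\|=-12\log 2+12s+20\kappa=3\varphi+20\kappa \, .
\end{equation}
By (b) the right hand side is $20\log\|H\|-2\varphi$. This proves the formula for
$\varphi$.

For $\lambda$ we need the definition of $\delta_F$ \cite[p.~402]{fal}. Give the
cotangent bundle the Arakelov norm
$\|dt\|(x)=\lim_{z\to x}|t(x)-t(z)|/G(x,z)$. For distinct points $x_1,x_2,z$ with
$x_1+x_2-z\notin\Theta$, the defining equation is:
\[ \|\theta\|(x_1+x_2-z)=e^{-\delta_F/8}\,\|\det\omega_k(x_l)\|\,
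\frac{G(x_1,z)\,G(x_2,z)}{G(x_1,x_2)} \, . \]
Take $(x_1,x_2,z)=(w_1,w_2,w_3)$ and put $N=\|\det(\omega_k(w_l))_{k,l=1,2}\|$.
By \eqref{even}:
\begin{equation} \label{N}
\log N=\delta_F/8+2g_{12}+\kappa \, .
\end{equation}
We compute $N$ in a second way, from a Jacobian determinant of theta functions.
Such determinants were related to $\delta_F$ in any genus by Gu\`ardia \cite{gu}.

Choose a symplectic homology basis, with normalized differentials $v_1,v_2$ and
period matrix $\tau$. The Gram matrix of $v_1,v_2$ is $Y=\mathrm{Im}\,\tau$. To
each class $P$ with $2P=K$ belongs a theta function with half-integer
characteristic $(a,b)$:
\[ \theta_P(\zeta)=\sum_{n\in\mathbf{Z}^2}
\exp\big(\pi i\,{}^t(n+a)\tau(n+a)+2\pi i\,{}^t(n+a)(\zeta+b)\big) \, , \]
such that for a class $D$ of degree zero with Abel--Jacobi coordinate
$\zeta\in\mathbf{C}^2$:
\begin{equation} \label{theta}
\|\theta\|(P+D)=(\det Y)^{1/4}
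\exp\big(-\pi\,{}^t(\mathrm{Im}\,\zeta)\,Y^{-1}\,\mathrm{Im}\,\zeta\big)\,
|\theta_P(\zeta)| \, .
\end{equation}
The characteristic, taken modulo $1$, is an affine function of $P$, and the six
odd characteristics belong to the $w_i$. In this notation Rosenhain's formula
(\cite{ro}; see also \cite{bel}), the analogue in genus~$2$ of Jacobi's
derivative formula, states:
\[ \det\Big(\frac{\partial\theta_{w_i}}{\partial\zeta_j}(0)\Big)_{i,j=1,2}
=\pm\pi^2\prod_{k=3}^6\theta_{w_1+w_2-w_k}(0) \, . \]
For $i=1,2$ put
$\eta_i=(\det Y)^{1/4}\sum_j\frac{\partial\theta_{w_i}}{\partial\zeta_j}(0)\,v_j$,
and let $J$ be the determinant of $\eta_1,\eta_2$ in the basis
$\omega_1,\omega_2$. The determinant of $v_1,v_2$ in that basis has absolute value
$(\det Y)^{1/2}$. So Rosenhain's formula says that
$|J|=\pi^2\prod_{k=3}^6\|\theta\|(w_1+w_2-w_k)$. By \eqref{even} and (c) this is:
\begin{equation} \label{J}
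\log|J|=2\log\pi+2g_{12}+2s+4\kappa \, .
\end{equation}
On the other hand, $\theta_{w_i}(0)=0$, so \eqref{theta} and (a) give:
\[ \|\eta_i\|(x)=\lim_{z\to x}\frac{\|\theta\|(x+w_i-z)}{G(x,z)}
=e^\kappa\,G(x,w_i)^2 \, . \]
The matrix $(\eta_i(w_l))_{i,l=1,2}$ thus has zeros on its diagonal, and the norm
of its determinant is $|J|\,N=e^{2\kappa}G(w_1,w_2)^4$. Compare this with the sum
of \eqref{N} and \eqref{J}. The terms in $g_{12}$ cancel, leaving:
\[ \delta_F=-16\log\pi-16s-24\kappa=-16\log(2\pi)-4\varphi-24\kappa \, . \]
Finally, by \eqref{deflambda}:
\[ 10\lambda=\frac13\,\varphi+\frac56\big(\delta_F-8\log(2\pi)\big)
=-20\log(2\pi)-(3\varphi+20\kappa) \, , \]
and \eqref{disc} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ar} S. Yu. Arakelov, \emph{Intersection theory of divisors on an
arithmetic surface}, Math. USSR Izv. 8 (1974), 1167--1180.

\bibitem{bo} J.-B. Bost, \emph{Fonctions de Green--Arakelov, fonctions th\^eta et
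courbes de genre 2}, C. R. Acad. Sci. Paris S\'er. I 305 (1987), 643--646.

\bibitem{bmm} J.-B. Bost, J.-F. Mestre, L. Moret-Bailly, \emph{Sur le calcul
explicite des ``classes de Chern'' des surfaces arithm\'etiques de genre 2},
Ast\'erisque 183 (1990), 69--105.

\bibitem{bel} V. M. Buchstaber, V. Z. Enolski, D. V. Leykin,
\emph{Multi-dimensional sigma-functions}, arXiv:1208.0990.

\bibitem{ci} Z. Cinkir, \emph{Zhang's conjecture and the effective Bogomolov
conjecture over function fields}, Invent. Math. 183 (2011), 517--562.

\bibitem{fab} X. W. C. Faber, \emph{The geometric Bogomolov conjecture for curves
of small genus}, Experiment. Math. 18 (2009), 347--367.

\bibitem{fal} G. Faltings, \emph{Calculus on arithmetic surfaces}, Ann. of Math.
119 (1984), 387--424.

\bibitem{gu} J. Gu\`ardia, \emph{Analytic invariants in Arakelov theory for
curves}, C. R. Acad. Sci. Paris S\'er. I 329 (1999), 41--46.

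\bibitem{djdelta} R. de Jong, \emph{Faltings' delta-invariant of a hyperelliptic
Riemann surface}, arXiv:math/0408350.

\bibitem{dj} R. de Jong, \emph{Admissible constants for genus 2 curves}, Bull.
London Math. Soc. 42 (2010), 405--411.

\bibitem{djvar} R. de Jong, \emph{Second variation of Zhang's
$\lambda$-invariant on the moduli space of curves}, arXiv:1002.1618.

\bibitem{djspec} R. de Jong, \emph{Special values of canonical Green's
functions}, arXiv:1207.2949.

\bibitem{mo} A. Moriwaki, \emph{Bogomolov conjecture for curves of genus 2 over
function fields}, J. Math. Kyoto Univ. 36 (1996), 687--695.

\bibitem{mu} D. Mumford, \emph{Tata lectures on theta II}, Progress in
Mathematics 43, Birkh\"auser, 1984.

\bibitem{ro} G. Rosenhain, \emph{M\'emoire sur les fonctions de deux variables et
\`a quatre p\'eriodes}, M\'emoires pr\'esent\'es par divers savants \`a
l'Acad\'emie des Sciences 11 (1851), 361--468.

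\bibitem{wi1} R. Wilms, \emph{On Faltings' delta-invariant of hyperelliptic
Riemann surfaces}, arXiv:1505.04740.

\bibitem{wi2} R. Wilms, \emph{New explicit formulas for Faltings'
delta-invariant}, Invent. Math. 209 (2017), 481--539.

\bibitem{zhadm} S.-W. Zhang, \emph{Admissible pairing on a curve}, Invent. Math.
112 (1993), 171--193.

\bibitem{zh} S.-W. Zhang, \emph{Gross--Schoen cycles and dualising sheaves},
Invent. Math. 179 (2010), 1--73.

\end{thebibliography}

\end{document}
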